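\documentclass[aps,pra,twocolumn,10pt,amsmath,amssymb]{revtex4}

\begin{document}

\title{Breathing frequency of a Bose gas across the entire crossover\\
from two to three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the third dimension shifts the breathing frequency $\Omega_B$
of a zero-temperature Bose gas in a pancake-shaped trap, for an arbitrary ratio
of the chemical potential to the confinement quantum. Within the hydrodynamic
mean-field theory, we prove that $\sqrt{10/3}<\Omega_B/\omega_r<2$, and that a
closed formula involving only the atom number, the central density, and the
cloud size gives $\Omega_B$ to better than $0.24\%$ throughout the crossover.
Both statements rest on a sharp inequality for the equation of state of the
confined gas. We also find the exact second-order shift near the
two-dimensional limit and the exact law of approach to the three-dimensional one.
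\end{abstract}

\maketitle

{\it Introduction}.
Scale invariance locks the breathing mode of a two-dimensional (2D) gas in a
harmonic trap of frequency $\omega_r$ to $\Omega_B=2\omega_r$
\cite{pitaevskii1997,perrin2026}. Quantum fluctuations raise this value slightly
\cite{olshanii2010}. A finite transverse confinement $\omega_z$ lowers it, because
repulsion widens the cloud along $z$. The second effect is governed by
$\alpha=\mu/(2\hbar\omega_z)$, where $\mu$ is the central chemical potential
measured from the confinement ground state. Merloti {\it et al.}\
\cite{merloti2013} derived
\begin{align}
\frac{\Omega_B}{2\omega_r}=1-\pi|c_2|\alpha+{\cal O}(\alpha^2),
\quad c_2=-0.033\ldots,
\label{first_order}
\end{align}
and compared it with measurements. At larger $\alpha$ they relied on simulations,
joined by an exponential fit to the three-dimensional (3D) pancake value
$\sqrt{10/3}\,\omega_r$ \cite{stringari1996}.

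Other treatments fall into three groups. Exact frequencies are available for
power-law equations of state \cite{derosi2015} and to first order around them
\cite{pitaevskii1998,astrakharchik2005}. The Bose crossover has been described
with approximate transverse profiles or interpolated equations of state
\cite{salasnich2004,mateo2008}, whose error is not controlled; see
Ref.~\cite{toniolo2018} for the Fermi case. Finally, sum rules
\cite{stringari1996,menotti2002} apply to any equation of state. They have been
found numerically to be very accurate in one dimension \cite{fuchs2003}, but they
bound the frequency from above only.

In this paper, we treat the model of Ref.~\cite{merloti2013} at all $\alpha$. The
model is 2D hydrodynamics with the exact Gross-Pitaevskii equation of state of a
harmonically confined slab; it presumes $\hbar\omega_r\ll\mu$ and
$\omega_r\ll\omega_z$. We enclose $\Omega_B$ in an interval of relative width
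below $0.24\%$ [Eq.~(\ref{main})], and we obtain its exact behavior at both ends
of the crossover [Eqs.~(\ref{small_alpha}) and (\ref{large_alpha})]. To our
knowledge, the lower bounds, the inequality behind them, and the two frequency
expansions are new. We set $\hbar=m=\omega_z=1$, so that $\mu=2\alpha$.

{\it Two-sided bounds on the breathing frequency from bounds on the equation of
state}.
Consider a 2D gas whose density $n(\nu)$ is a smooth function of the local
chemical potential $\nu$ and starts linearly from zero. Its pressure is
$P(\nu)=\int_0^\nu n\,d\nu$. Assume that the local polytropic index obeys
\begin{align}
\frac53<\Gamma(\nu)\equiv\frac{d\ln P}{d\ln n}<2
\quad\text{for all }\nu>0 .
\label{window}
\end{align}
The next section proves this for the confined Bose gas.

In the trap, $\nu=\mu-x$ with $x=\omega_r^2r^2/2$. A radial displacement $w(x)/r$
changes the local chemical potential by $\delta\nu=\omega_r^2(w-\tau w_x)$, where
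$\tau=n\,d\nu/dn=\Gamma P/n$ and the subscript denotes a derivative. The Euler
equation $\Omega^2w/r=\partial_r\delta\nu$ becomes
\begin{align}
-(\Gamma Pw_x)_x=\lambda\,\frac{nw}{2x},\qquad
\lambda=\frac{\Omega^2}{\omega_r^2}.
\label{SL}
\end{align}
Here $w(0)=0$, and $w$ is bounded at the edge $x=\mu$. The latter condition
excludes a logarithmic divergence of the density, as in Ref.~\cite{merloti2013}.
With $Q=\int_0^\mu P\,dx$, define
\begin{align*}
\langle f\rangle=\frac1Q\int_0^\mu\! Pf\,dx,\qquad
\|w\|^2=\frac1Q\int_0^\mu\frac{nw^2}{2x}\,dx .
\end{align*}
The breathing mode has $\lambda_B=\min\langle\Gamma w_x^2\rangle/\|w\|^2$. The
spectrum is discrete, since both forms are comparable to those for
$n\propto\nu$, whose modes are Jacobi polynomials.

As in the theory of stellar pulsations \cite{ledoux1941}, it is useful to compare
with a constant index. Replace $\Gamma$ by $1$ in Eq.~(\ref{SL}), keep $n$ and
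$P$, and call the eigenvalues $\Lambda_1<\Lambda_2<\ldots$. Since $P_x=-n$, the
nodeless function $w=x$ is a solution, so $\Lambda_1=2$. For the other modes, put
$w=xf$ and $\theta=P/n$, which gives
\begin{align*}
(\Lambda/2-1)f=-x\theta f_{xx}-(2\theta-x)f_x .
\end{align*}
We bound the gap by differentiating, in the manner of Ref.~\cite{bakry1985}. Use
$\theta_x=1/\Gamma-1$, multiply the differentiated equation by $Px^2f_x$, and
integrate:
\begin{align*}
(\Lambda/2-1)\langle x^2f_x^2\rangle
=\langle x^3\theta f_{xx}^2\rangle+\langle(3-2/\Gamma)x^2f_x^2\rangle .
\end{align*}
As $3-2/\Gamma>9/5$, we get $\Lambda_2>28/5$. The component of any $w$ along the
lowest auxiliary mode is $\langle w_x\rangle x$. Expanding the remainder over the
higher modes yields
\begin{align}
\tfrac12\langle w_x\rangle^2\le\|w\|^2\le
\tfrac9{28}\langle w_x\rangle^2+\tfrac5{28}\langle w_x^2\rangle .
\label{key}
\end{align}

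The left inequality, with the trial function $w_x=1/\Gamma$, gives
\begin{align}
\lambda_B\le\lambda_+\equiv\frac{2}{\langle1/\Gamma\rangle}
=\frac{2}{2-P^2/(nQ)} ,
\label{lambda_plus}
\end{align}
where the last form follows from an integration by parts, and $P$ and $n$ are
taken at $\nu=\mu$. This is the known compressibility sum rule
\cite{menotti2002}. The right inequality implies
$\|w\|^2\le\langle w_x^2\rangle/2$. Together with Eq.~(\ref{window}), these show
that $10/3<\lambda_B<4$.

To go further, we treat $\langle w_x\rangle^2$ as a rank-one term, as in the
method of intermediate problems \cite{bazley1961}. For the exact breathing mode,
Eq.~(\ref{key}) and the Cauchy-Schwarz inequality give
\begin{align*}
\langle Uw_x^2\rangle\le9\lambda_B\langle w_x\rangle^2
\le9\lambda_B\langle Uw_x^2\rangle\langle1/U\rangle ,
\end{align*}
where $U=28\Gamma-5\lambda_B>0$. Hence $9\lambda_B\langle1/U\rangle\ge1$, that is,
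\begin{align}
\Big\langle\frac{\delta}{9-5\delta}\Big\rangle\ge0,\qquad
\delta\equiv\frac{\lambda_B}{2\Gamma}-1 .
\label{secular}
\end{align}
By Eq.~(\ref{window}), $\delta$ lies between $\delta_1=\lambda_B/4-1$ and
$\delta_2=3\lambda_B/10-1<1/5$. On this interval the convex function
$\delta/(9-5\delta)$ lies below its chord,
$(9\delta-5\delta_1\delta_2)/[(9-5\delta_1)(9-5\delta_2)]$. Therefore
$9\langle\delta\rangle\ge5\delta_1\delta_2$. The error of the sum rule is
$\epsilon\equiv1-\lambda_B/\lambda_+=-\langle\delta\rangle$, so
\begin{align}
0\le\epsilon\le\frac{(4-\lambda_B)(\lambda_B-10/3)}{24}\le\frac1{216}.
\label{error}
\end{align}
Equation~(\ref{secular}) also gives
$\epsilon\le\langle5\delta^2/(9-5\delta)\rangle\le\frac58\langle\delta^2\rangle$.
Since $\langle\delta^2\rangle\le\epsilon^2+4\,{\rm Var}(1/\Gamma)$, with the
variance taken in the average $\langle\cdot\rangle$, Eq.~(\ref{error}) leads to
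\begin{align}
\epsilon\le3\,{\rm Var}(1/\Gamma).
\label{variance}
\end{align}

The error can be reduced at will. The inverse of the operator in Eq.~(\ref{SL})
is the double quadrature
\begin{align*}
({\cal G}w)(x)=\int_0^x\frac{dx'}{\Gamma P}\int_{x'}^\mu\frac{nw}{2x''}\,dx'' .
\end{align*}
Let $M_j=(x,{\cal G}^jx)$ in the scalar product of $\|\cdot\|$; then
$M_0/M_1=\lambda_+$. Let $a_i$ be the normalized weights of $w=x$ in the modes
$\lambda_i$, and $r_i=\lambda_B/\lambda_i$. By the min-max principle
$\lambda_2\ge\frac53\Lambda_2>28/3$, so $r_i<3/7$ for $i\ge2$. From
$\epsilon=\sum_ia_i(1-r_i)$ we get $a_1\ge1-7\epsilon/4$. The quantity
$1-\lambda_BM_{j+1}/M_j$ equals $\sum_ia_ir_i^j(1-r_i)/\sum_ia_ir_i^j$, which is
at most $(3/7)^j\epsilon/a_1$. Thus
\begin{align}
0\le1-\lambda_B\frac{M_{j+1}}{M_j}<\frac1{214}\Big(\frac37\Big)^{j}.
\label{iteration}
\end{align}

{\it The polytropic index of a quasi-two-dimensional Bose gas}.
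We now prove Eq.~(\ref{window}). Absorbing the 3D coupling constant into the
density, which leaves $\Gamma$ unchanged, the slab is described by the positive
ground state of
\begin{align}
-\tfrac12\phi''+\tfrac12z^2\phi+\phi^3=(\nu+\tfrac12)\phi .
\label{GP}
\end{align}
Primes denote $z$ derivatives, and integrals run over the whole line unless
limits are shown. We use the standard facts that $\phi$ is even, decreases with
$|z|$, and has Gaussian tails, which remove all boundary terms below. Since the
linearization of Eq.~(\ref{GP}) is a positive operator, $\phi$ depends smoothly on
$\nu$ and $dn/d\nu>0$. Define
\begin{align*}
\rho=\phi^2,\quad y=-\frac{\phi'}{\phi},\quad p=\frac{\rho^2}2,\quad
\Pi=\frac{\rho y'}2 .
\end{align*}
Then $n=\int\rho$. The minimum of the grand-potential functional is $-\int p$, so
$P=\int p$. We also write $K=\int\Pi=\int\rho y^2$. Equation~(\ref{GP}) reads
\begin{align}
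y^2-y'=z^2+2\rho-2\nu-1 ,
\label{Riccati}
\end{align}
and its derivative is the force balance for the transverse stress $T$:
\begin{align}
T\equiv p+\Pi=\int_z^\infty\!\tilde z\rho(\tilde z)\,d\tilde z .
\label{stress}
\end{align}
The proof has three steps.

(i) {\it Two monotonic functions}. Let $k=y/z\ge0$ for $z>0$. Differentiating
Eq.~(\ref{Riccati}) gives
\begin{align}
(z^2\rho k')'=2z^2\rho\,(k^2+2k\rho-1).
\label{k}
\end{align}
Suppose that $k'<0$ on a maximal interval $(z_1,z_2)$. There the last factor in
Eq.~(\ref{k}) decreases, while $z^2\rho k'$ starts from zero and is negative.
That factor therefore cannot be positive anywhere in the interval. Hence
$z^2\rho k'$ never increases, $z_2=\infty$, and eventually
$k'\le-{\rm const}/(z^2\rho)$. This contradicts $k\ge0$, so $k$ is nondecreasing.
Equation~(\ref{k}) near $z=0$ then shows that $k(0)>0$.

It follows that $y'=k+zk'\ge k(0)$, and so
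\begin{align}
q\equiv\frac{\Pi}{p}=\frac{y'}{\rho}>q(0)>0\quad\text{for }z\ne0 .
\label{q}
\end{align}
Next, let $D=2T/\rho=\rho(1+q)$. Writing $\tilde z=y/k$ in Eq.~(\ref{stress})
gives $T\le\rho/(2k)$, or $yD\le z$. Since $D'=2(yD-z)$, the function $D$ is
nonincreasing for $z>0$.

(ii) {\it The transverse response}. Define an odd displacement field $\xi(z)$ by
$\tau\partial_\nu\rho=\rho-(\rho\xi)'$, and let $\eta=\xi'$. Using
$\tau\,dP/d\nu=\Gamma P$ and $P=\int\rho^2/2$, we find
\begin{align*}
(2-\Gamma)P=\int p\eta .
\end{align*}
The operator ${\cal D}=\tau\partial_\nu+\xi\partial_z$ obeys
${\cal D}(f')=({\cal D}f)'-\eta f'$. Starting from ${\cal D}\rho=\rho(1-\eta)$,
we obtain ${\cal D}y=\eta'/2-\eta y$ and then
\begin{align*}
&{\cal D}p=2p(1-\eta),\qquad
{\cal D}\Pi=\Pi(1-3\eta)+\tfrac14(\rho\eta')' .
\end{align*}
The integral in Eq.~(\ref{stress}) gives
${\cal D}T=T+\int_z^\infty\rho\xi$. Hence
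\begin{align}
-\tfrac14(\rho\eta')'+(2p+3\Pi)\eta+\int_z^\infty\!\rho\xi=p .
\label{response}
\end{align}
Multiplying by $\eta$ and integrating,
\begin{align*}
\int p\eta=H[\eta]\equiv
\int\big[\tfrac14\rho\eta'^2+(2p+3\Pi)\eta^2+\rho\xi^2\big].
\end{align*}
The quadratic form $H$ is positive. Its value for $\xi=z$ is $3P+4K$, because
$\int z^2\rho=\int T$. The integral of Eq.~(\ref{response}) shows that the cross
term between $\xi=z$ and the true $\xi$ equals $P$. The Cauchy-Schwarz inequality
thus gives
\begin{align}
2-\Gamma\ge\frac{P}{3P+4K}>0 ,
\label{Gamma_upper}
\end{align}
which is the upper half of Eq.~(\ref{window}).

For the lower half, write $\int p\eta=2\int p\eta-H[\eta]$ and drop the $\eta'^2$
term. For any constant $c$, the inequality $\int\rho(\xi-cz)^2\ge0$ means
$\int\rho\xi^2\ge2c\int T\eta-c^2\int T$. Maximizing over $\eta$ pointwise, we get
\begin{align}
(2-\Gamma)P\le\int\Big[\frac{(p-cT)^2}{2p+3\Pi}+c^2T\Big].
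\label{dual}
\end{align}

(iii) {\it Choice of $c$}. If $q(0)\ge1/3$, take $c=0$. By Eq.~(\ref{q}), the
right side of Eq.~(\ref{dual}) is $\int p/(2+3q)<P/3$, so $\Gamma>5/3$.

If $q(0)<1/3$, take $c=1/3$. The integrand is then
$p/3+\frac4{27}p\,[q-8q/(2+3q)]$. With $s=y^2/\rho$, the two expressions for $K$
read $\int pq=2\int ps$. Therefore
\begin{align}
\Big(\Gamma-\frac53\Big)P\ge\frac8{27}\int p\,
\Big[s-q+\frac{4q}{2+3q}\Big].
\label{Gamma_lower}
\end{align}
We claim that the bracket is positive everywhere. This is evident where
$q\le1/3$. At a point $z>0$ where $q>1/3$, set $v=3(1+q)/4>1$. By step (i),
\begin{align*}
v\rho=\tfrac34D\le\tfrac34D(0)<\rho(0).
\end{align*}
Now $2yy'dz=-q\,d\rho$. At the points closer to the center, whose density is
$\tilde\rho>\rho$, step (i) gives $q\ge D/\tilde\rho-1$ as well as $q>0$. Hence
\begin{align*}
s\ge\frac1\rho\int_\rho^{v\rho}\!\Big(\frac D{\tilde\rho}-1\Big)d\tilde\rho
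=\frac43v\ln v-v+1 .
\end{align*}
Using $\ln v\ge2(v-1)/(v+1)$, three times the bracket is at least
\begin{align*}
4v\ln v-7v+10-\frac8{4v-1}
\ge\frac{4v^3-21v^2+37v-18}{(v+1)(4v-1)} .
\end{align*}
The cubic equals $2$ at $v=1$, and it is increasing because its derivative has
discriminant $-12$. This proves the claim and completes the proof of
Eq.~(\ref{window}).

The bounds of the previous section therefore hold for the Bose gas. The atom
number is $N=2\pi P(\mu)/\omega_r^2$, and the mean square radius obeys
$N\overline{r^2}=4\pi Q/\omega_r^4$. With $n_0$ the central 2D density, we
conclude that {\it for every $\alpha>0$},
\begin{gather}
\sqrt{10/3}\;\omega_r<\Omega_B<2\omega_r ,
\label{range}\\
\sqrt{\frac{215}{216}}\le\frac{\Omega_B}{\Omega_+}\le1,\quad
\Omega_+=\frac{\omega_r}{\sqrt{1-N/(2\pi n_0\overline{r^2})}} .
\label{main}
\end{gather}
The next two sections show that both ends of Eq.~(\ref{range}) are approached, so
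neither constant in Eq.~(\ref{window}) can be improved.

{\it The shift to second order in the chemical potential}.
In our units the 2D coupling constant is $g=1/\sqrt{2\pi}$. Write
$\phi\propto e^{-z^2/2}(1+n\chi+\ldots)$, and let $\langle\cdot\rangle_G$ be the
average with weight $e^{-z^2}/\sqrt\pi$. The functions
\begin{align*}
G_u(z)=(1-u/2)^{-1/2}\,e^{-uz^2/(2-u)}
\end{align*}
obey $\hat NG_u=2u\,\partial_uG_u$, where
$\hat N=-\frac12\partial_z^2+z\partial_z$. The first-order equation
$\hat N\chi=-g(G_1-1)$, with $\langle\chi\rangle_G=0$, is thus solved by
\begin{align*}
\chi=-\frac g2\int_0^1\frac{du}u\,(G_u-1).
\end{align*}
By stationarity, $\chi$ determines the energy per atom through third order:
\begin{align*}
e=\tfrac12+\tfrac12gn+gn^2\langle G_1\chi\rangle_G
+gn^3\langle(3G_1-1)\chi^2\rangle_G+\ldots
\end{align*}
Gaussian integration gives $\langle G_uG_{u'}\rangle_G=F(uu')$ and
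$\langle G_1G_uG_{u'}\rangle_G=F(u+u')$. Here
$F(u)=(1-u/4)^{-1/2}=\sum_jF_ju^j$, with $F_j=\binom{2j}{j}16^{-j}$. From
$\nu+\frac12=d(ne)/dn$ we obtain $\nu=gn-b_2(gn)^2+b_3(gn)^3+\ldots$, where
\begin{align*}
b_2&=\frac32\sum_{j\ge1}\frac{F_j}j=3\ln(8-4\sqrt3)=0.208009\ldots,\\
b_3&=\sum_{j\ge1}F_j\Big[\sum_{i=1}^{j-1}\binom ji\frac3{i(j-i)}-\frac1{j^2}\Big]
=0.072775\ldots
\end{align*}
The coefficient $b_2=2\pi|c_2|$ is already known
\cite{merloti2013,abulseoud2023}. It follows that
$\tau=\nu-b_2\nu^2+2(b_3-b_2^2)\nu^3+\ldots$.

In terms of $f=\delta\nu$ and $\ell=\nu/\mu$, Eq.~(\ref{SL}) becomes
\begin{align*}
\tfrac12\lambda f=\big[L_0-b_2\mu V_2+2(b_3-b_2^2)\mu^2V_3+\ldots\big]f ,
\end{align*}
with $L_0f=-[\ell(1-\ell)f_\ell]_\ell$ and $V_jf=-\ell^j[(1-\ell)f_\ell]_\ell$.
The rescaled problem is analytic in $\mu$ and the eigenvalue is simple, so regular
perturbation theory applies. The relevant eigenfunctions of $L_0$ are the Legendre
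polynomials $1$, $f_1=\ell-\frac12$, and $f_2=\ell^2-\ell+\frac16$, with
eigenvalues $0$, $2$, and $6$.

Since $V_2f_1=f_2+f_1+\frac13$, the first-order shift of $\lambda/2$ is
$-b_2\mu$, and the mode acquires the correction $b_2\mu(f_2/4-\frac16)$. The
$f_1$ components of $V_2f_2=4\ell^3-3\ell^2$ and of $V_3f_1=\ell^3$ are $3/5$ and
$9/10$. Hence
\begin{align*}
\tfrac12\lambda_B=2-b_2\mu
+\big[\tfrac95(b_3-b_2^2)-\tfrac3{20}b_2^2\big]\mu^2+{\cal O}(\mu^3).
\end{align*}
Taking the square root,
\begin{align}
\frac{\Omega_B}{2\omega_r}
&=1-\frac{b_2}2\alpha+\Big(\frac95b_3-\frac{83}{40}b_2^2\Big)\alpha^2
+{\cal O}(\alpha^3)\nonumber\\
&\simeq1-0.10400\,\alpha+0.04121\,\alpha^2 .
\label{small_alpha}
\end{align}
The linear term reproduces Eq.~(\ref{first_order}).

{\it The approach to the three-dimensional limit}.
At large $\nu$, the slab has the Thomas-Fermi half-width $R=\sqrt{2\nu+1}$. The
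leading correction to $P$ comes from a Painlev\'e boundary layer, analyzed in
Refs.~\cite{dalfovo1996,fetter1998} and justified in Ref.~\cite{gallo2013}. We
need its constant term, so we derive it here. Put
\begin{align*}
&\sigma=\frac{z^2-R^2}{(2R)^{2/3}},\qquad \phi=(2R)^{1/3}u(\sigma),\\
&X=\tfrac14(2R)^{4/3},\qquad t=\sqrt{1+\sigma/X}.
\end{align*}
The variational principle for $P$ becomes, exactly,
\begin{align*}
P=\tfrac2{15}R^5-2R\min_uI[u],\quad
I[u]=\int_{-X}^\infty\!\Big(t\dot u^2+\frac Wt\Big)d\sigma .
\end{align*}
The dot denotes $d/d\sigma$, and
$W=u^4+\sigma u^2+\frac14\min(\sigma,0)^2\ge0$.

Let $u_0$ be the Hastings-McLeod solution of $\ddot u_0=2u_0^3+\sigma u_0$
\cite{hastings1980}. It is positive, decays like the Airy function at $+\infty$,
and has the differentiable expansion $u_0^2=-\sigma/2+{\cal O}(\sigma^{-2})$ at
$-\infty$. The function $h=\dot u_0^2-\sigma u_0^2-u_0^4$ obeys $\dot h=-u_0^2$.
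Its integral is minus the logarithm of the Tracy-Widom distribution
\cite{tracy1994}, whose tail is known \cite{deift2008}:
\begin{align*}
\int_{-X}^\infty h\,d\sigma=\frac{X^3}{12}+\frac{\ln X}8-\kappa+o(1),
\end{align*}
with $\kappa=\frac1{24}\ln2+\zeta'(-1)$ and $\zeta$ the Riemann zeta function. We
combine this with the identity
\begin{align*}
\dot u_0^2+\sigma u_0^2+u_0^4
=h+\tfrac23\tfrac{d}{d\sigma}(u_0\dot u_0-\sigma h)
\end{align*}
and with $h(-X)=X^2/4+1/(8X)+o(1/X)$. The integral of $\dot u_0^2+W$ is then
$\frac18\ln X-\kappa+\frac1{12}+o(1)$. Since $\dot u_0^2\sim1/(8|\sigma|)$ at
$-\infty$, the weight $t$ adds $\frac14(\ln2-1)+o(1)$. The weight $1/t$ adds only
$o(1)$, because $W={\cal O}(\sigma^{-4})$ there. Thus
$I[u_0]=\frac16[\ln(2R)-1]-\kappa+o(1)$.

The true minimizer $u$ gives the same value up to $o(1)$. Indeed, factoring out
$u_0$ as in Ref.~\cite{lassoued1999} and dropping the nonnegative gradient term,
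\begin{align*}
I[u]-I[u_0]\ge\int_{-X}^\infty\!
\Big[\frac{(u^2-u_0^2)^2}t+{\cal R}\,(u^2-u_0^2)\Big]d\sigma ,
\end{align*}
where ${\cal R}=-(\sigma\ddot u_0+\dot u_0/2)/(Xtu_0)$. Completing the square,
the region $\sigma<0$ contributes at least
$-\frac14\int t{\cal R}^2={\cal O}(X^{-2})$. For $\sigma>0$, we have
$|{\cal R}|\le{\rm const}\,(1+\sigma^2)/X$. Moreover $u(0)^2={\cal O}(\ln X)$,
because $u$ decreases and $I[u]={\cal O}(\ln X)$. Equation~(\ref{Riccati}) with
$y'>0$ gives $-\dot u/u\ge\sqrt\sigma/t$, which exceeds $1/2$ for
$\sigma,X\ge1$. The term with ${\cal R}$ in this region is therefore
${\cal O}(\ln X/X)$. We arrive at
\begin{align}
P=\tfrac2{15}R^5-\tfrac13RL+o(R),\quad L=\ln(2R)-1-6\kappa .
\label{P_large}
\end{align}

To obtain $n$, multiply the kinetic energy by $\beta$. The pressure becomes
$P_\beta(R)=\beta^{5/4}P(\beta^{-1/4}R)$, and its derivative at $\beta=1$ is
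$-K/2$. This gives the virial relation $\frac12R^2n=\frac52P+K$. As a maximum of
affine functions, $P_\beta$ is convex in $\beta$. By Eq.~(\ref{P_large}), the
convex functions $(P_\beta-\frac2{15}R^5)/R+\beta L/3$ converge to
$\frac1{12}\beta\ln\beta$, and so their derivatives converge as well. Hence
\begin{align*}
K&=\tfrac23R\,(L-\tfrac14)+o(R),\\
n&=\tfrac23R^3-(L+1)/(3R)+o(1/R),\\
Q&=\tfrac2{105}R^7-\tfrac1{27}R^3(3L-1)+o(R^3),
\end{align*}
where the last line integrates Eq.~(\ref{P_large}). Equation~(\ref{lambda_plus})
then yields
\begin{align*}
\lambda_+=\frac{10}3\Big[1+\frac{28}{9R^4}\Big(L-\frac{13}{12}\Big)
+o(R^{-4})\Big].
\end{align*}

The exact $\lambda_B$ shares this expansion. By Eqs.~(\ref{window}) and
(\ref{Gamma_upper}), $0<\Gamma-5/3\le4K/(9P)={\cal O}(\nu^{-2}\ln\nu)$. The
integral $\int_0^\infty P(\Gamma-5/3)^2d\nu$ therefore converges, and
Eq.~(\ref{variance}) gives $\epsilon={\cal O}(1/Q)={\cal O}(R^{-7})$. In terms of
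the full chemical potential $\tilde\mu=2\alpha+\frac12$,
\begin{align}
\frac{\Omega_B}{\omega_r}&=\sqrt{\frac{10}3}\,
\Big[1+\frac7{36}\,\frac{\ln\tilde\mu-C}{\tilde\mu^2}+o(\tilde\mu^{-2})\Big],
\label{large_alpha}\\
C&=\tfrac{25}6-\tfrac52\ln2+12\,\zeta'(-1)=0.4487\ldots\nonumber
\end{align}

{\it Relation to experiment}.
The frequency $\Omega_+$ of Eq.~(\ref{main}) depends only on $\omega_r$ and on
the shape of the equilibrium column density. It can be extracted from an
{\it in situ} image, without calibrating the atom number or the scattering
length. A 2D Thomas-Fermi parabola has $N/(\pi n_0\overline{r^2})=3/2$, and the
column density of a 3D one has $7/5$; these reproduce the two ends of
Eq.~(\ref{range}).

In Ref.~\cite{merloti2013}, $\alpha$ was inferred from the atom number through
the strictly 2D estimate
$\alpha_N=\sqrt{N\tilde g/(4\pi)}\,\omega_r/\omega_z$, with $\tilde g$ the
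dimensionless 2D coupling. At second order the distinction matters. From
$P\propto\mu^2(1+\frac23b_2\mu+\ldots)$ we find
$\alpha=\alpha_N-\frac23b_2\alpha_N^2+\ldots$. When Eq.~(\ref{small_alpha}) is
written in terms of $\alpha_N$, its quadratic coefficient increases by $b_2^2/3$,
to $0.0556$.

{\it Summary and discussion}.
We have extended the first-order law (\ref{first_order}) to the entire
dimensional crossover. The polytropic index of the confined gas stays strictly
between $5/3$ and $2$. As a consequence, $\Omega_B$ stays strictly between its 3D
and 2D values, and the closed formula (\ref{main}) is accurate to $0.24\%$ at
every $\alpha$. Equation~(\ref{iteration}) reduces this error geometrically. By
contrast, the linear law leaves the allowed range at $\alpha\simeq0.84$, and the
quadratic term in Eq.~(\ref{small_alpha}) is already a fifth of the linear one at
$\alpha=0.5$. The 3D plateau is reached from above as $\alpha^{-2}\ln\alpha$, so
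an exponential fit cannot describe the tail.

These statements are exact for the zero-temperature hydrodynamic mean-field
model. They leave out the in-plane quantum pressure, a finite ratio
$\omega_r/\omega_z$, and quantum fluctuations. At intermediate $\alpha$,
evaluating $\Omega_+$ requires a measured profile or the static solution of
Eq.~(\ref{GP}). We have not proved that $\Omega_B$ is monotonic in $\alpha$.
Equation~(\ref{range}) does show that, within this model, the third dimension can
never raise the frequency above $2\omega_r$. Its effect thus has the sign
opposite to that of the quantum anomaly \cite{olshanii2010} at every value of the
chemical potential.

\end{document}
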